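# Ordinary hypergeometric integral identities in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-sphere partition functions of supersymmetric gauge theories are sum/integrals of Euler gamma functions, and dualities give identities between them. We deform four such identities, known as ordinary limits of lens space identities, by a continuous dimension $d\ge2$. The original formulas belong to $d=2$. We prove the deformed identities in all ranks, as transformations $Sp(2n)\leftrightarrow Sp(2m)$ and $U(n)\leftrightarrow U(m)$. The two unbalanced identities hold for arbitrary complex flavor fluxes, and the two balanced ones hold at zero flux. In rank one we obtain beta integrals over the principal series of $SO(d+1,1)$.

## 1 Introduction

Localization turns many supersymmetric partition functions into hypergeometric integrals, so a duality predicts an identity of special functions. On the two-sphere [1, 2] these integrals are built from Euler's gamma function, and each integration comes with a sum over a flux. Mullahasanoglu, Yetkin and Yumuşak [3] obtained four identities of this kind, for $SU(2)$ and $U(1)$, as limits of lens space identities. Their extensions to all ranks are due to Derkachov and Manashov [4], and the transformations between different ranks are due to Sarkissian and Spiridonov [5]. All these results use the case $d=2$ of the function

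$$
\boldsymbol\Gamma_d(z,y)=\frac{\Gamma\big(\frac{z+y}2\big)}{\Gamma\big(\frac{d-z+y}2\big)} .
$$

Here we extend the four identities, together with their transformations in all ranks, to every real $d\ge2$. For example, if $\operatorname{Re}A_r>0$ and $A_1+\dots+A_6=d$, then

$$
\Gamma\big(\tfrac d2\big)\sum_{J=0}^\infty\int_{\mathrm i\mathbb R}\frac{dz}{8\pi\mathrm i}\,\mathcal P_d(z,J)\prod_{r=1}^6\boldsymbol\Gamma_d(A_r+z,J)\,\boldsymbol\Gamma_d(A_r-z,J)=\prod_{r<s}\boldsymbol\Gamma_d(A_r+A_s,0),\tag{1.1}
$$

where, with $t=\frac d2-1$,

$$
\mathcal P_d(z,J)=\dim_J\,\big((J+t)^2-z^2\big)\frac{\Gamma(t+z)\Gamma(t-z)}{\Gamma(z)\Gamma(-z)},\qquad \dim_J=\frac{J+t}{t}\,\frac{(2t)_J}{J!}.
$$

For integer $d$, the number $\dim_J$ counts the spherical harmonics of degree $J$ in $\mathbb R^d$. Up to a constant, $\mathcal P_d$ is then the Plancherel density of the spin $J$ principal series of $SO(d+1,1)$ [6]. At $d=2$, formula (1.1) is the first identity of [3] at zero flux.

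The main results are Theorems I–IV, numbered as the identities of [3]. At $d=2$ they imply all four of those identities with arbitrary integer fluxes.

## 2 Deformed partition functions

### 2.1 Definitions

Throughout, $d\ge2$ is real and

$$t=\frac d2-1,\qquad h=\frac d4 .$$

We write $\mathbb N=\{0,1,\dots\}$, $(x)_k=\Gamma(x+k)/\Gamma(x)$, $\langle x\rangle=1+|x|$ and $\mathsf s(x)=\pi^{-1}\sin\pi x$. A sign $\pm$ in the argument of $\Gamma$, $\boldsymbol\Gamma_d$ or $\mathsf s$ denotes the product over all choices of sign. Thus the reflection formula gives $1/\Gamma(\pm x)=-x\,\mathsf s(x)$.

We treat two series of gauge groups together. A set of $N$ flavors is a list $\mathbf a=(a_r,b_r)_{r=1}^L$, with the following conventions.

| | $U(n)$ | $Sp(2n)$ |
|---|---|---|
| positive roots $\alpha(w)$ | $w_i-w_j$ $(i<j)$ | $w_i\pm w_j$ $(i<j)$, $2w_j$ |
| order $W_n$ of the Weyl group | $n!$ | $2^nn!$ |
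| flavors | $L=N$ | $L=2N$, $b_r=a_r$ |
| $\Sigma(\mathbf a)$ | $\sum_r(a_r+b_r)$ | $\sum_ra_r$ |
| range of $\prod'_{r,s}$ | all $r,s$ | $r<s$ |

The dual flavors are $\mathbf a^*=(h-b_r,\,h-a_r)_{r=1}^L$, so that $\Sigma(\mathbf a^*)=N\frac d2-\Sigma(\mathbf a)$. Put

$$
\Delta_n(w)=\prod_{\alpha>0}\alpha(w),\qquad D_n(w)=\prod_{\alpha>0}\mathsf s(\alpha(w)),\qquad [dw]=\frac{d^nw}{W_n(2\pi\mathrm i)^n},
$$

$$
E_n(\mathbf a;w)=\frac{\prod_{j,r}\Gamma(a_r+w_j)\Gamma(b_r-w_j)}{\prod_{\alpha>0}\Gamma(\pm\alpha(w))}.
$$

We call $\mathbf a$ *admissible* if $a_r+b_s\notin(-\infty,0]$ for all $r,s$. There is then a contour $\mathcal C=\{f(\theta)+\mathrm i\theta:\theta\in\mathbb R\}$ with all points $-a_r-\mathbb N$ on its left and all points $b_r+\mathbb N$ on its right. Here $f$ is real, smooth and compactly supported, and it is odd in the symplectic case. If all $\operatorname{Re}a_r$ and $\operatorname{Re}b_r$ are positive, we take $\mathcal C=\mathrm i\mathbb R$. Gustafson's integrals [7] state that

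$$
\int_{\mathcal C^n}[dw]\,E_n(\mathbf a;w)=\frac{\prod'_{r,s}\Gamma(a_r+b_s)}{\Gamma(\Sigma(\mathbf a))}\qquad\text{for }N=n+1.\tag{2.1}
$$

In the deformation, each gauge flux is replaced by a pair $k_j,l_j\in\mathbb N$. The factor of a chiral multiplet is

$$
\Upsilon_{k,l}(a|\bar a)=\frac{\Gamma(a)\,(\bar a)_k}{\Gamma(\frac d2-\bar a+l)},\qquad \Upsilon(a|\bar a)=\Upsilon_{0,0}(a|\bar a)=\boldsymbol\Gamma_d(a+\bar a,a-\bar a).
$$

A bar marks an independent complex parameter, and we call $a-\bar a$ the flavor flux.

For the vector multiplet, set

$$
x_j^+=w_j+\tfrac t2+k_j,\qquad x_j^-=w_j-\tfrac t2-l_j,\qquad x=(x_1^+,x_1^-,\dots,x_n^+,x_n^-),
$$

$$
g(u)=\frac{\Gamma(t+u)}{\Gamma(1+u)},\qquad V(u;k,l)=\frac{g(u+k)\,g(u+l)}{g(u)} .
$$

The weight for $U(n)$ is

$$
\rho_n=\Delta_{2n}(x)\prod_{i,j=1}^nV(w_i-w_j;k_i,l_j),\tag{2.2}
$$

and the weight for $Sp(2n)$ is

$$
\begin{aligned}
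\rho_n={}&\Delta_{2n}(x)\prod_{i,j=1}^nV(w_i-w_j;k_i,l_j)\prod_{i<j}V(w_i+w_j;k_i,k_j)\,V(-w_i-w_j;l_i,l_j)\\
&\times\prod_{j=1}^n2w_j\,g(k_j+2w_j)\,g(l_j-2w_j).
\end{aligned}\tag{2.3}
$$

At $t=0$ the weights are defined by continuity (see Lemma 1). The deformed partition function is

$$
Z_n(\mathbf a|\bar{\mathbf a})=\sum_{k,l\in\mathbb N^n}\int_{\mathcal C^n}[dw]\,\rho_n\prod_{j,r}\Upsilon_{k_j,l_j}(a_r+w_j|\bar a_r+w_j)\,\Upsilon_{l_j,k_j}(b_r-w_j|\bar b_r-w_j),\tag{2.4}
$$

with $Z_0=1$.

Let us identify the case $d=2$. There $g(u)=1/u$, and the factor $(t+k+l)V(0;k,l)$ tends to $1$ if $kl=0$ and to $0$ otherwise. Only $y=l-k\in\mathbb Z^n$ survives, and $\{x_j^+,x_j^-\}=\{w_j,w_j-y_j\}$. Cancelling linear factors leaves $\rho_n=\prod_{\alpha>0}(-\alpha(w)\alpha(w-y))$. Now put

$$
w=\tfrac{z+y}2,\qquad a_r=\tfrac{A_r+\mathsf u_r}2,\quad \bar a_r=\tfrac{A_r-\mathsf u_r}2,\qquad b_r=\tfrac{B_r+\mathsf v_r}2,\quad\bar b_r=\tfrac{B_r-\mathsf v_r}2 .
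$$

Then (2.4) takes the two-sphere form

$$
Z_n=\sum_{y\in\mathbb Z^n}\int\frac{d^nz}{W_n(4\pi\mathrm i)^n}\prod_{\alpha>0}\frac{\alpha(y)^2-\alpha(z)^2}4\prod_{j,r}(-1)^{y_j}\boldsymbol\Gamma_2(A_r+z_j,\mathsf u_r+y_j)\,\boldsymbol\Gamma_2(B_r-z_j,\mathsf v_r-y_j).\tag{2.5}
$$

For integer $y$, the poles of $\boldsymbol\Gamma_2(z,y)$ are $z\in-|y|-2\mathbb N$. Hence, for integer fluxes and $\operatorname{Re}A_r,\operatorname{Re}B_r>0$, each contour can be moved to $z_j\in\mathrm i\mathbb R$. In that form, identities extend to non-admissible parameters by continuity.

### 2.2 Convergence

**Lemma 1.** *Let $N=n+m+1$, let $\mathbf a$ be admissible, and suppose that*

$$
\varepsilon=(m+1)\tfrac d2-\operatorname{Re}\Sigma(\mathbf a)>0,\qquad\bar\varepsilon=(m+1)\tfrac d2-\operatorname{Re}\Sigma(\bar{\mathbf a})>0 .
$$

*Then the summand of (2.4) is continuous in $t\ge0$ and $w\in\mathcal C^n$. Both (2.4) and its sum at fixed $w$ converge absolutely, locally uniformly in $t$ and the other parameters.*

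*Proof.* Put $X_j=(\langle w_j\rangle+k_j)(\langle w_j\rangle+l_j)$. Every form $u=\pm w_i\pm w_j$ occurring in $\rho_n$ satisfies $|\operatorname{Re}u|\le C\min(1,|\operatorname{Im}u|)$ on $\mathcal C^n$. It therefore stays away from $(-\infty,-1]$.

Each $V(u;k,l)$ is matched, up to sign, by a factor $u+t+k+l$ of $\Delta_{2n}(x)$. Their product $H$ equals $\Gamma(1+t+u+k+l)/\Gamma(1+u+k+l)$ when $kl=0$, and in all cases its poles lie in $(-\infty,-1]$. Stirling's formula gives

$$
|H|\le C(\langle u\rangle+k+l)\,Y^{t-1},\qquad Y=\frac{(\langle u\rangle+k)(\langle u\rangle+l)}{\langle u\rangle}.
$$

For the diagonal factor $V(0;k_j,l_j)$ this is at most $C(\langle k_j\rangle^{-1}+\langle l_j\rangle^{-1})X_j^t$. For the other factors we use

$$
\langle u\rangle+k+l\le Y\le(\langle w_i\rangle+k)(\langle w_j\rangle+l).
$$

A positive root $w_i\pm w_j$ carries two factors $H$ and two unmatched linear factors, so it contributes $O((X_iX_j)^{1+t})$. A root $2w_j$ carries the regular factor $x_j^+g(k_j+2w_j)\,x_j^-g(l_j-2w_j)=O(X_j^t)$ and the factor $w_j(x_j^++x_j^-)=O(X_j)$.

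Again by Stirling's formula, the pair of $\Upsilon$'s with indices $j,r$ is

$$
O\Big(\langle w_j\rangle^{\operatorname{Re}(a_r+b_r-\bar a_r-\bar b_r)}\,X_j^{\operatorname{Re}(\bar a_r+\bar b_r)-1-t}\Big).
$$

With $\kappa=L/N$, the whole summand is thus bounded by

$$
C\prod_j\big(\langle k_j\rangle^{-1}+\langle l_j\rangle^{-1}\big)\,X_j^{-1-\kappa\bar\varepsilon}\,\langle w_j\rangle^{\kappa(\bar\varepsilon-\varepsilon)} .
$$

The sum of the $j$-th factor over $k_j,l_j$ is $O\big(\langle w_j\rangle^{-1-\kappa(\varepsilon+\bar\varepsilon)}\log(1+\langle w_j\rangle)\big)$, which is integrable. ∎

### 2.3 Reduction to a Mellin–Barnes integral

We now carry out the sum in (2.4). Combining a bilateral sum with a beta integral is a technique of Stokman [8] and Rosengren [9]. Creating a new parameter by coupling two Gustafson integrands goes back to [10].

For a set of flavors $\mathbf c=(c_r,e_r)_{r=1}^L$, put $\sigma=\sum_r(c_r+e_r)$ and

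$$
G(v)=\prod_r\Gamma(c_r+v)\Gamma(e_r-v),\qquad F(x)=\prod_r\frac1{\Gamma(\frac12+c_r+x)\Gamma(\frac12+e_r-x)},
$$

$$
S_j(\xi)=\sum_{k\in\mathbb Z}(-1)^{Lk}(\xi+k)^jF(\xi+k).
$$

The reflection and Stirling formulas give, for $x\in\mathbb C$ and $v\in\mathrm i\mathbb R$ away from poles,

$$
|F(x)|\le C\langle x\rangle^{-\operatorname{Re}\sigma}e^{\pi L|\operatorname{Im}x|},\qquad|G(v)|\le C\langle v\rangle^{\operatorname{Re}\sigma-L}e^{-\pi L|v|}.\tag{2.6}
$$

For $\operatorname{Re}\sigma>j+1$ the function $S_j$ is therefore entire. It satisfies $S_j(\xi+1)=(-1)^LS_j(\xi)$ and is $o(e^{\pi L|\operatorname{Im}\xi|})$. Hence

$$
S_j\in\operatorname{span}\{e^{\mathrm i\pi\nu\xi}:\nu=2-L,\,4-L,\dots,L-2\}.\tag{2.7}
$$

**Lemma 2.** *Let $\operatorname{Re}c_r,\operatorname{Re}e_r>0$ and $\operatorname{Re}\sigma>L-1$. For $i,j\in\mathbb N$ with $i+j\le L-2$,*

$$
\int_{\mathrm i\mathbb R}\frac{dv}{2\pi\mathrm i}\,v^iG(v)\,S_j(v+\tfrac12)=\frac{\delta_{i+j,L-2}}{\sigma-j-1}.
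$$

*Proof.* The integrand decays exponentially by (2.6) and (2.7). So we may insert the factor $\lambda/(\lambda-v)$ and let $\lambda\to+\infty$ at the end.

The function

$$
R_k(v)=(-1)^{Lk}G(v)F(v+k+\tfrac12)=\prod_r\frac{(1-e_r+v)_k}{(c_r+v)_{k+1}}
$$

is rational of degree $-L$. Its poles lie in the left half-plane for $k\ge0$ and in the right half-plane for $k<0$. By (2.6),

$$\sum_k\big|v^i(v+k+\tfrac12)^jR_k(v)\big|\le C\langle v\rangle^{-1},$$

so after the insertion we may integrate term by term.

The terms with $k<0$ vanish when the contour is closed to the left. Closing it to the right in the other terms gives

$$
\lambda^{i+1}\sum_{k\ge0}(\lambda+k+\tfrac12)^jR_k(\lambda).
$$

Uniformly in $k\ge0$ we have $R_k(\lambda)=\lambda^{\sigma-L}(\lambda+k)^{-\sigma}(1+O(\lambda^{-1}))$. The last display therefore equals $\lambda^{i+j+2-L}\big((\sigma-j-1)^{-1}+O(\lambda^{-1})\big)$. ∎

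Define the kernel

$$
K_\gamma(w,v)=\prod_{i,j}\frac1{\Gamma(\gamma\pm(w_i-v_j))}\quad\text{(unitary)},\qquad K_\gamma(w,v)=\prod_{i,j}\frac1{\Gamma(\gamma\pm w_i\pm v_j)}\quad\text{(symplectic)}.
$$

The case $m=0$ of the next auxiliary formula consists of Gustafson's bilateral sums [11].

**Lemma 3.** *Let $\mathbf c$ consist of $p+m+1$ flavors, with $\operatorname{Re}\Sigma(\mathbf c)>p$ and all $c_r+e_s\notin-\mathbb N$. For $\xi\in\mathbb C^p$,*

$$
\sum_{k\in\mathbb Z^p}\Delta_p(\xi+k)\prod_{i=1}^p(-1)^{Lk_i}F(\xi_i+k_i)=\frac{\Gamma(\Sigma(\mathbf c)-p)\,D_p(\xi)}{\prod'_{r,s}\Gamma(c_r+e_s)}\int[dv]\,E_m(\mathbf c;v)K_{1/2}(\xi,v),\tag{2.8}
$$

*where the contours separate the left and right sequences of poles.*

*Proof.* Both sides are analytic in $\mathbf c$ on the stated connected domain, so we may assume the hypotheses of Lemma 2. Put $q=p+m$ and $\Sigma=\Sigma(\mathbf c)$. For $1\le j\le q$ define

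- $T_j=S_{j-1}$ and $\pi_j(v)=v^{j-1}$ in the unitary case;
- $T_j=2S_{2j-1}$ and $\pi_j(v)=v^{2j-1}$ in the symplectic case.

By the Vandermonde formula, the left side of (2.8) is $\det[T_{p+1-j}(\xi_i)]_{i,j=1}^p$.

In the unitary case the space (2.7) has dimension $q$. In the symplectic case the $T_j$ are odd, so they lie in the span of $\sin2\pi\xi,\dots,\sin2\pi q\xi$. In both cases the Vandermonde formula gives

$$
\det[T_{q+1-j}(\eta_i)]_{i,j=1}^q=\varkappa\,D_q(\eta)\tag{2.9}
$$

with a constant $\varkappa$.

Substitute $\eta=(v_1+\frac12,\dots,v_m+\frac12,\xi)$ and integrate against $\prod_{i\le m}\pi_i(v_i)G(v_i)\,dv_i/2\pi\mathrm i$. By Lemma 2, for $i\le m$ the entry $(i,j)$ becomes $0$ if $j>i$ and $1/(\Sigma-q-1+i)$ if $j=i$. The determinant is now block triangular.

On the right side of (2.9),

$$D_q(\eta)=\pm D_m(v)K_{1/2}(\xi,v)D_p(\xi),$$

where the sign is $+$ in the unitary case and $(-1)^{m(m+1)/2}$ in the symplectic case. Antisymmetrization replaces $\prod_i\pi_i(v_i)$ by $(-1)^{m(m-1)/2}\Delta_m(v)/W_m$. In total there is one minus sign for each positive root, which turns $\Delta_mD_m$ into $1/\prod_{\alpha>0}\Gamma(\pm\alpha(v))$. Hence

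$$
\frac{\Gamma(\Sigma-q)}{\Gamma(\Sigma-p)}\det[T_{p+1-j}(\xi_i)]=\varkappa\,D_p(\xi)\int[dv]\,E_m(\mathbf c;v)K_{1/2}(\xi,v).
$$

The same equation with $(p,m)$ replaced by $(0,q)$, together with (2.1), gives $\varkappa=\Gamma(\Sigma-q)/\prod'_{r,s}\Gamma(c_r+e_s)$. ∎

For two admissible sets of $N=n+m+1$ flavors, define

$$
\mathcal I_{n,m}(\mathbf a,\mathbf c)=\int[dw]\int[dv]\;E_n(\mathbf a;w)\,K_h(w,v)\,E_m(\mathbf c;v).
$$

Let $\theta_\mu$ be the imaginary parts of all the integration variables. Up to a polynomial factor, the integrand is bounded by

$$
\exp\pi\Big(\sum_{\mu<\nu}|\theta_\mu-\theta_\nu|-N\sum_\mu|\theta_\mu|\Big),\qquad\exp2\pi\Big(\sum_{\mu<\nu}\max(|\theta_\mu|,|\theta_\nu|)-(N-1)\sum_\mu|\theta_\mu|\Big)\tag{2.10}
$$

in the unitary and symplectic cases respectively. There are $N-1$ variables, so both expressions are at most $e^{-2\pi\sum|\theta_\mu|}$. The integral converges absolutely, and

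$$
\mathcal I_{n,m}(\mathbf a,\mathbf c)=\mathcal I_{m,n}(\mathbf c,\mathbf a).\tag{2.11}
$$

**Proposition 4.** *Assume the hypotheses of Lemma 1. If $m>0$, assume also that $\bar{\mathbf a}^*$ is admissible. Then*

$$
Z_n(\mathbf a|\bar{\mathbf a})=\frac{\Gamma\big((m+1)\frac d2-\Sigma(\bar{\mathbf a})\big)}{\prod'_{r,s}\Gamma(\frac d2-\bar a_r-\bar b_s)}\;\mathcal I_{n,m}(\mathbf a,\bar{\mathbf a}^*).\tag{2.12}
$$

*Proof.* For $n=0$ this is (2.1). For $n>0$ we show that the two sides agree before integration over $w$. By Lemma 1 and continuity, we may take $t\notin\mathbb Z$ and take $w$ and $\bar{\mathbf a}$ generic.

Apply Lemma 3 with $p=2n$ and

$$\xi=(w_1+\tfrac t2,\,w_1-\tfrac t2,\,\dots,\,w_n+\tfrac t2,\,w_n-\tfrac t2).$$

Let $\mathbf c$ consist of $\bar{\mathbf a}^*$ and $n$ added flavors. These are $(c,e)=(\frac{1-t}2-w_j,\frac{1-t}2+w_j)$ in the unitary case, and the $2n$ parameters $\frac{1-t}2\pm w_j$ in the symplectic case. Then $\Sigma(\mathbf c)-p=(m+1)\frac d2-\Sigma(\bar{\mathbf a})$. Let $\mathcal U$ be the list of first arguments of the factors $V$ in $\rho_n$.

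*The left side of (2.8).* The factors coming from the added flavors have the form

$$
\frac{(-1)^k}{\Gamma(1+u+k)\Gamma(1-t-u-k)}=\mathsf s(t+u)\,g(u+k).
$$

For $u=0$ this vanishes when $k<0$. So the sum is supported on the points $x$ of Section 2.1, with $k,l\in\mathbb N^n$. Together with $\Delta_{2n}(x)$, the added flavors give $\rho_n\,\Omega$, where

$$
\Omega=\prod_{u\in\mathcal U}\mathsf s(t+u)^2g(u)\cdot\prod_j\frac{\mathsf s(t\pm2w_j)}{2w_j}.
$$

The last product is present only in the symplectic case. The flavors $\bar{\mathbf a}^*$, with their share of the sign, give the product of $\Upsilon$'s in (2.4) divided by

$$
\prod_{j,r}\Gamma(a_r+w_j)\Gamma(b_r-w_j)\,\Gamma(1-\bar a_r-w_j)\Gamma(1-\bar b_r+w_j).
$$

*The right side of (2.8).* The denominator is

$$
{\prod_{r,s}}'\,\Gamma(\tfrac d2-\bar a_r-\bar b_s)\,\prod_{j,r}\Gamma(1-\bar a_r-w_j)\Gamma(1-\bar b_r+w_j)\prod_{u\in\mathcal U}\Gamma(1-t-u).
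$$

The product $D_{2n}(\xi)$ consists of $\mathsf s(t)^n$, a factor $-\mathsf s(u)^2\mathsf s(t\pm u)$ for each positive root $u=w_i\pm w_j$, and a factor $-\mathsf s(u)\mathsf s(t\pm u)$ for each root $u=2w_j$. Since $\mathsf s(t+u)\Gamma(1-t-u)g(u)=1/\Gamma(1+u)$, we get

$$
\frac{D_{2n}(\xi)}{\Omega\prod_{u\in\mathcal U}\Gamma(1-t-u)}=\prod_{\alpha>0}\frac1{\Gamma(\pm\alpha(w))}.
$$

Finally, the added flavors convert $K_{1/2}(\xi,v)$ into $K_h(w,v)$, because

$$
\frac{\Gamma(\frac{1-t}2\pm u)}{\Gamma(\frac12\pm(u+\frac t2))\,\Gamma(\frac12\pm(u-\frac t2))}=\frac1{\Gamma(h\pm u)}.
$$

Their poles have cancelled, so the $v$-contour can be taken to be that of $\bar{\mathbf a}^*$. Collecting the factors and integrating over $w$ gives (2.12). ∎

## 3 Integral identities

We describe the two sides of each identity by their gauge groups and matter content. For $d>2$ this only records the factors in the formula.

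### 3.1 The integral identity I

**Theory A.** Gauge group $Sp(2n)$ with $2n+2m+4$ fundamental chiral multiplets, subject to a balancing condition.

**Theory B.** Gauge group $Sp(2m)$ with the same number of fundamentals, and one meson for each pair $r<s$.

**Theorem I.** *Let $n,m\ge0$, $0<\operatorname{Re}a_r<\frac d4$ and $\sum_{r=1}^{2n+2m+4}a_r=(m+1)\frac d2$. Then the symplectic sum/integrals satisfy*

$$
Z_n(\mathbf a|\mathbf a)=\prod_{r<s}\frac{\Gamma(a_r+a_s)}{\Gamma(\frac d2-a_r-a_s)}\;Z_m(\mathbf a^*|\mathbf a^*).\tag{3.1}
$$

*For $m=0$ the upper bounds on $\operatorname{Re}a_r$ can be dropped.*

*Proof.* Put $p=n+1$ and $q=m+1$. Then $N=p+q$, $\Sigma(\mathbf a)=2hq$ and $\Sigma(\mathbf a^*)=2hp$. Proposition 4 and (2.11) give

$$
Z_n(\mathbf a|\mathbf a)=\frac{\Gamma(\frac d2)\,\mathcal I_{p-1,q}(\mathbf a,\mathbf a^*)}{\prod'_{r,s}\Gamma(\frac d2-a_r-b_s)},\qquad Z_m(\mathbf a^*|\mathbf a^*)=\frac{\Gamma(\frac d2)\,\mathcal I_{p,q-1}(\mathbf a,\mathbf a^*)}{\prod'_{r,s}\Gamma(a_r+b_s)}.
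$$

It therefore suffices to show that

$$
\mathcal I_{p-1,q}(\mathbf a,\mathbf a^*)=\mathcal I_{p,q-1}(\mathbf a,\mathbf a^*).\tag{3.2}
$$

We obtain both integrals as boundary terms of $\Phi_{p,q}=E_p(\mathbf a;w)K_h(w,v)E_q(\mathbf a^*;v)$.

*Step 1: a rational identity.* This step is of the type used for kernel functions of difference operators [12]. Let

$$
P_i^+=\frac{\prod_r(w_i+a_r)}{2w_i\prod_{k\ne i}(w_i^2-w_k^2)\prod_j\big((w_i+h)^2-v_j^2\big)}.
$$

Let $P_i^-$ be the same expression with $a_r,h$ replaced by $-a_r,-h$. Define $Q_j^\pm$ by exchanging $(w,\mathbf a)$ with $(v,\mathbf a^*)$. The function

$$
\frac{\prod_r(\zeta+a_r)}{\prod_i(\zeta^2-w_i^2)\prod_j\big((\zeta+h)^2-v_j^2\big)}
$$

has residues $P_i^+,\,-P_i^-,\,Q_j^-,\,-Q_j^+$ at $\zeta=w_i,\,-w_i,\,v_j-h,\,-v_j-h$. Its coefficient of $1/\zeta$ at infinity is $\Sigma(\mathbf a)-2hq=0$. Hence

$$
\sum_{i=1}^p(P_i^+-P_i^-)=\sum_{j=1}^q(Q_j^+-Q_j^-).\tag{3.3}
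$$

*Step 2: boundary terms.* Multiply (3.3) by $\Phi_{p,q}$ and integrate over the cube $[-\mathrm iT,\mathrm iT]^N$ with the measure $[dw][dv]$. As a function of $w_1$, the product $\Psi(w_1)=\Phi_{p,q}P_1^+$ is proportional to

$$
\mathsf s(2w_1)\prod_{k>1}\mathsf s(w_1\pm w_k)\,\frac{\prod_r\Gamma(1+a_r+w_1)\Gamma(a_r-w_1)}{\prod_j\Gamma(1+h+w_1\pm v_j)\Gamma(h-w_1\pm v_j)}.
$$

It is holomorphic for $-1\le\operatorname{Re}w_1\le0$, and $\Psi(w_1-1)=\Phi_{p,q}P_1^-$. By Cauchy's theorem,

$$
\int_{-\mathrm iT}^{\mathrm iT}\Phi_{p,q}\,(P_1^+-P_1^-)\,dw_1=\int_{-1}^0\big(\Psi(\tau+\mathrm iT)-\Psi(\tau-\mathrm iT)\big)\,d\tau.\tag{3.4}
$$

*Step 3: the limit $T\to\infty$.* For $w_1=\tau\pm\mathrm iT$, Stirling's formula reads

$$
\Gamma(\beta+w_1)\Gamma(\gamma-w_1)\sim2\pi\,T^{\beta+\gamma-1}e^{\pm\mathrm i\pi(w_1+(\beta-\gamma)/2)}.\tag{3.5}
$$

In $\Phi_{p,q}$ the exponentials cancel, and the power of $T$ is

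$$2\Sigma(\mathbf a)-2N+1+2(p-1)+2q(1-2h)=-1.$$

This gives $\Phi_{p,q}\sim4\pi T^{-1}\Phi_{p-1,q}$. Since $P_1^+\sim w_1/2$, we find $\Psi(\tau\pm\mathrm iT)\to\pm2\pi\mathrm i\,\Phi_{p-1,q}$.

To pass to the limit under the remaining integrals, let $\mathrm i\theta_\mu$, with $|\theta_\mu|\le T$, be the other $N-1$ variables. Bound each factor of $\Psi$ by Stirling's formula and use $\langle T\pm\theta\rangle^\gamma\le\langle T\rangle^\gamma\langle\theta\rangle^{|\gamma|}$ for real $\gamma$. The powers of $T$ cancel as above. The terms containing $T$ also cancel in the second exponential of (2.10). So, with $C$ independent of $T$,

$$
|\Psi(\tau\pm\mathrm iT)|\le C\prod_\mu\langle\theta_\mu\rangle^Ce^{-2\pi|\theta_\mu|}.\tag{3.6}
$$

Dominated convergence applies. The $p$ terms on the left of (3.3) have equal integrals, and $W_p=2pW_{p-1}$. The integrated left side therefore tends to $\mathcal I_{p-1,q}$. By symmetry the integrated right side tends to $\mathcal I_{p,q-1}$. This proves (3.2). The last assertion of the theorem follows from Lemma 1 by analytic continuation. ∎

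Let us make the rank one case explicit. Put $a_r=A_r/2$, $J=k+l$ and $2w=z+l-k$. The two $\Upsilon$'s with index $r$ become $\boldsymbol\Gamma_d(A_r\pm z,J)$. For $t>0$ the weight is

$$
\rho_1=\Gamma(t)(J+t)\,z\big(z^2-(J+t)^2\big)\,\frac{(t)_k(t)_l}{k!\,l!}\,(z+l-k)\,g(l+z)\,g(k-z).
$$

No poles lie between $\operatorname{Re}z=k-l$ and $\operatorname{Re}z=0$, and the integrand decays in this strip. We move each contour to $\mathrm i\mathbb R$.

Dougall's terminating sum [13] is

$$
\sum_{l=0}^J\frac{(\alpha+2l)(\alpha)_l(\beta)_l(\gamma)_l(-J)_l}{l!\,(1+\alpha-\beta)_l(1+\alpha-\gamma)_l(1+\alpha+J)_l}=\frac{(\alpha)_{J+1}(1+\alpha-\beta-\gamma)_J}{(1+\alpha-\beta)_J(1+\alpha-\gamma)_J}.
$$

At $(\alpha,\beta,\gamma)=(z-J,\,t,\,t+z)$ it gives

$$
\sum_{k+l=J}\frac{(t)_k(t)_l}{k!\,l!}(z+l-k)\,g(l+z)\,g(k-z)=\frac{(2t)_J}{J!}\,z\,g(z)g(-z).
$$

Therefore

$$
\sum_{k+l=J}\rho_1=\Gamma\big(\tfrac d2\big)\,\mathcal P_d(z,J).\tag{3.7}
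$$

For $t=0$ this follows directly from (2.5). Thus Theorem I with $(n,m)=(1,0)$ is formula (1.1).

At $d=2$, formula (1.1) belongs to the family of star-triangle relations found by Kels [14]; see also [15]. The higher rank cases at $d=2$ are treated in [4, 5]. They descend from the elliptic transformation of Rains [16].

### 3.2 The integral identity II

**Theory A.** Gauge group $Sp(2n)$ with $2n+2m+2$ fundamental chiral multiplets.

**Theory B.** Gauge group $Sp(2m)$ with the same number of fundamentals, one meson for each pair $r<s$, and one further singlet.

**Theorem II.** *Let $n,m\ge0$ and $N=n+m+1$. Let $\mathbf a$ and $\bar{\mathbf a}^*$ be admissible, and let the real parts of $\Sigma(\mathbf a)$ and $\Sigma(\bar{\mathbf a})$ lie strictly between $m\frac d2$ and $(m+1)\frac d2$. Then the symplectic sum/integrals satisfy*

$$
Z_n(\mathbf a|\bar{\mathbf a})=\frac{\prod_{r<s}\Upsilon(a_r+a_s\,|\,\bar a_r+\bar a_s)}{\Upsilon\big(\Sigma(\mathbf a)-m\frac d2\,\big|\,\Sigma(\bar{\mathbf a})-m\frac d2\big)}\;Z_m(\bar{\mathbf a}^*|\mathbf a^*).\tag{3.8}
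$$

*For $m=0$, only the admissibility of $\mathbf a$ and the upper bounds are needed.*

*Proof.* Proposition 4, applied to the dual side, gives

$$
Z_m(\bar{\mathbf a}^*|\mathbf a^*)=\frac{\Gamma(\Sigma(\mathbf a)-m\frac d2)}{\prod'_{r,s}\Gamma(a_r+b_s)}\;\mathcal I_{m,n}(\bar{\mathbf a}^*,\mathbf a).
$$

Compare this with (2.12), using (2.11). For $m=0$, insert (2.1) into (2.12) instead. ∎

The fluxes $a_r-\bar a_r$ in (3.8) need not be integers. At zero flux and $(n,m)=(1,0)$, formula (3.7) gives a de Branges–Wilson integral in dimension $d$:

$$
\Gamma\big(\tfrac d2\big)\sum_{J=0}^\infty\int_{\mathrm i\mathbb R}\frac{dz}{8\pi\mathrm i}\,\mathcal P_d(z,J)\prod_{r=1}^4\boldsymbol\Gamma_d(A_r\pm z,J)=\frac{\prod_{r<s}\boldsymbol\Gamma_d(A_r+A_s,0)}{\boldsymbol\Gamma_d(A_1+A_2+A_3+A_4,0)}.\tag{3.9}
$$

It holds for $\operatorname{Re}A_r>0$ and $\operatorname{Re}\sum_rA_r<d$.

By (2.5), the case $d=2$, $(n,m)=(1,0)$ of (3.8) with integer fluxes is the second identity of [3]; see also [15, 17, 18]. For $d=2$ and quantized fluxes, the case $m=0$ was proved in [4]. The transformations were conjectured there and proved in [5].

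Theorem II also gives the first identity of [3] with its fluxes, by the residue argument of [4]. Take $d=2$, $n=m=1$, $0<\operatorname{Re}A_r<1$, integer fluxes of sum zero, and $\Sigma(\mathbf a)=\Sigma(\bar{\mathbf a})=1+\epsilon$. For imaginary $z$ and large $w=(z+y)/2$, Stirling's formula gives

$$
(-1)^y\,\boldsymbol\Gamma_2(A+z,\mathsf u+y)\,\boldsymbol\Gamma_2(B-z,\mathsf v-y)=(-1)^{\mathsf v}|w|^{A+B-2}\Big(\frac w{|w|}\Big)^{\mathsf u+\mathsf v}\big(1+O(|w|^{-1})\big).\tag{3.10}
$$

As $\epsilon\downarrow0$, the dual sum/integral is therefore

$$\frac2\pi\int_{|w|>1}|w|^{-2-4\epsilon}d^2w+O(1)=\frac1\epsilon+O(1).$$

This pole cancels against $\Upsilon(\epsilon|\epsilon)\sim1/\epsilon$. The product of the fifteen meson factors remains, as in [3].

### 3.3 The integral identity III

**Theory A.** Gauge group $U(n)$ with $N=n+m+2$ pairs of fundamental and antifundamental chiral multiplets, subject to a balancing condition.

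**Theory B.** Gauge group $U(m)$ with $N$ such pairs and $N^2$ mesons.

**Theorem III.** *Let $n,m\ge0$, $0<\operatorname{Re}a_r,\operatorname{Re}b_r<\frac d4$ and $\sum_{r=1}^{n+m+2}(a_r+b_r)=(m+1)\frac d2$. Then the unitary sum/integrals satisfy*

$$
Z_n(\mathbf a|\mathbf a)=\prod_{r,s}\frac{\Gamma(a_r+b_s)}{\Gamma(\frac d2-a_r-b_s)}\;Z_m(\mathbf a^*|\mathbf a^*).\tag{3.11}
$$

*For $m=0$ the upper bounds can be dropped.*

*Proof.* As in Theorem I, it suffices to prove (3.2). We follow the same three steps, now with

$$
P_i^+=\frac{\prod_r(w_i+a_r)}{\prod_{k\ne i}(w_i-w_k)\prod_j(w_i-v_j+h)},\qquad P_i^-=\frac{\prod_r(w_i-b_r)}{\prod_{k\ne i}(w_i-w_k)\prod_j(w_i-v_j-h)},
$$

and with $Q_j^\pm$ defined by the same exchange. The function

$$
\frac{\prod_r(\zeta+a_r)}{\prod_i(\zeta-w_i)\prod_j(\zeta-v_j+h)}-\frac{\prod_r(\zeta-b_r)}{\prod_i(\zeta-w_i)\prod_j(\zeta-v_j-h)}
$$

has residues $P_i^+-P_i^-,\ Q_j^-,\ -Q_j^+$ at $\zeta=w_i,\ v_j-h,\ v_j+h$. Its coefficient of $1/\zeta$ at infinity is $\Sigma(\mathbf a)-2hq=0$, so (3.3) holds.

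Multiply (3.3) by $\chi\,\Phi_{p,q}$, where $\chi=\exp\mathrm i\pi(\sum_iw_i+\sum_jv_j)$. As a function of $w_1$, the product $\Psi(w_1)=\chi\,\Phi_{p,q}P_1^+$ is proportional to

$$
e^{\mathrm i\pi w_1}\prod_{k>1}\mathsf s(w_1-w_k)\,\frac{\prod_r\Gamma(1+a_r+w_1)\Gamma(b_r-w_1)}{\prod_j\Gamma(1+h+w_1-v_j)\Gamma(h-w_1+v_j)}.
$$

It is holomorphic for $-1\le\operatorname{Re}w_1\le0$. Since $N+p+q$ is even, $\Psi(w_1-1)=\chi\,\Phi_{p,q}P_1^-$. So (3.4) holds with $\chi\,\Phi_{p,q}$ in place of $\Phi_{p,q}$.

On the upper edge, $|\chi|$ times the first exponential of (2.10) is at most $e^{-2\pi T}$. This edge does not contribute in the limit.

On the lower edge, the same product is at most $e^{-2\pi\sum|\theta_\mu|}$, where the sum is over the other variables. The power of $T$ in $\Phi_{p,q}$ is $\Sigma(\mathbf a)-N+p-1+q(1-2h)=-1$, and $P_1^+\sim w_1$. Thus (3.6) holds on this edge, and (3.5) gives

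$$
\Psi(\tau-\mathrm iT)\to-2\pi\mathrm i\,\vartheta\,\Phi_{p-1,q},\qquad\vartheta=e^{-\frac{\mathrm i\pi}2\sum_r(a_r-b_r)}.
$$

Since $W_p=pW_{p-1}$, the integrated left side of (3.3) tends to $\vartheta\,\mathcal I_{p-1,q}$. The factor $\vartheta$ is the same for $\mathbf a$ and $\mathbf a^*$, so the integrated right side tends to $\vartheta\,\mathcal I_{p,q-1}$. This proves (3.2). ∎

For $n=1$, use the substitution and contour shift of Section 3.1, with $b_r=B_r/2$. The Chu–Vandermonde sum gives

$$
\sum_{k+l=J}\rho_1=\Gamma(t)(J+t)\sum_{k+l=J}\frac{(t)_k(t)_l}{k!\,l!}=\Gamma\big(\tfrac d2\big)\dim_J .
$$

Hence, for $\operatorname{Re}A_r,\operatorname{Re}B_r>0$ and $\sum_{r=1}^3(A_r+B_r)=d$,

$$
\Gamma\big(\tfrac d2\big)\sum_{J=0}^\infty\dim_J\int_{\mathrm i\mathbb R}\frac{dz}{4\pi\mathrm i}\prod_{r=1}^3\boldsymbol\Gamma_d(A_r+z,J)\,\boldsymbol\Gamma_d(B_r-z,J)=\prod_{r,s=1}^3\boldsymbol\Gamma_d(A_r+B_s,0).\tag{3.12}
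$$

At $d=2$ this is the third identity of [3] at zero flux, with the sign given in Section 3.4. Sums of the form (3.12) represent the two-loop master diagram in $\mathbb R^d$ [19, 20], and the balancing condition is a uniqueness condition for that diagram. We therefore do not regard this rank one case as new.

### 3.4 The integral identity IV

**Theory A.** Gauge group $U(n)$ with $N=n+m+1$ pairs of fundamental and antifundamental chiral multiplets.

**Theory B.** Gauge group $U(m)$ with $N$ such pairs, $N^2$ mesons, and one further singlet.

**Theorem IV.** *Under the hypotheses of Theorem II, the unitary sum/integrals satisfy*

$$
Z_n(\mathbf a|\bar{\mathbf a})=\frac{\prod_{r,s}\Upsilon(a_r+b_s\,|\,\bar a_r+\bar b_s)}{\Upsilon\big(\Sigma(\mathbf a)-m\frac d2\,\big|\,\Sigma(\bar{\mathbf a})-m\frac d2\big)}\;Z_m(\bar{\mathbf a}^*|\mathbf a^*).\tag{3.13}
$$

*Proof.* The proof of Theorem II uses only (2.1), (2.11) and Proposition 4, which hold for both series of groups. ∎

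For $(n,m)=(1,0)$ this reads

$$
\begin{aligned}
\sum_{k,l\ge0}&\frac{(t+k+l)\Gamma(t+k)\Gamma(t+l)}{\Gamma(t)\,k!\,l!}\int_{\mathcal C}\frac{dw}{2\pi\mathrm i}\prod_{r=1}^2\Upsilon_{k,l}(a_r+w|\bar a_r+w)\,\Upsilon_{l,k}(b_r-w|\bar b_r-w)\\
&=\frac{\prod_{r,s=1}^2\Upsilon(a_r+b_s|\bar a_r+\bar b_s)}{\Upsilon(\Sigma(\mathbf a)|\Sigma(\bar{\mathbf a}))}.
\end{aligned}\tag{3.14}
$$

At $d=2$ with integer fluxes, (3.14) is the fourth identity of [3]. At zero flux it is the Mellin–Gegenbauer form of the known chain rule for propagators in $\mathbb R^d$ [19]. The higher rank cases with $d=2$ and quantized fluxes are in [4, 5].

At $d=4$ we have $g=1$, so $\rho_n=\Delta_{2n}(x)$. At zero flux, summing over $k_j+l_j=J_j$ leaves the measure

$$
\prod_j(J_j+1)^2\prod_{i<j}\frac{\big((z_i-z_j)^2-(J_i-J_j)^2\big)\big((z_i-z_j)^2-(J_i+J_j+2)^2\big)}{16}.
$$

Its two-body factor is that of the four-dimensional conformal spin chain [21].

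Finally, repeat the residue argument of Section 3.2 for (3.13), with $d=2$ and $n=m=1$. By (3.10), the dual sum/integral equals $(-1)^{\sum\mathsf u_r}\epsilon^{-1}+O(1)$. For $\sum_r(A_r+B_r)=2$ and integer fluxes with $\sum_r(\mathsf u_r+\mathsf v_r)=0$, we obtain

$$
\sum_{y\in\mathbb Z}(-1)^{y+\sum\mathsf u_r}\int_{\mathrm i\mathbb R}\frac{dz}{4\pi\mathrm i}\prod_{r=1}^3\boldsymbol\Gamma_2(A_r+z,\mathsf u_r+y)\,\boldsymbol\Gamma_2(B_r-z,\mathsf v_r-y)=\prod_{r,s=1}^3\boldsymbol\Gamma_2(A_r+B_s,\mathsf u_r+\mathsf v_s).
$$

This is the third identity of [3] with its fluxes. The sign in the summand appears in the lens space formula of [3], but it is missing from the limit printed there. The form above agrees with [4, 5].

## 4 Conclusions

We have extended the four ordinary hypergeometric identities of [3], and their versions in all ranks, by a continuous dimension $d\ge2$. To our knowledge the results for $d>2$ are new, apart from the unitary rank one cases at zero flux, which correspond to known relations for Feynman diagrams. All four theorems follow from the representation (2.12). The unbalanced identities express its symmetry (2.11), and the balanced ones express the shift of ranks (3.2).

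For $d>2$, Theorems I and III are proved only at zero flux, and inserting fluxes into them directly fails. Already for $n=m=0$ in (3.11), the meson product would become $\prod_{r,s}\Gamma(a_r+b_s)/\Gamma(\bar a_r+\bar b_s)$. For integer fluxes this is a sign at $d=2$, but in general it is a nonconstant rational function at $d>2$. We have also not treated the half-integer flux lattices of [4, 5]. It remains open whether (2.4) with $d>2$ is the ordinary limit of a lens hyperbolic sum/integral, and whether it is the partition function of a gauge theory.
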